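\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\emph{\underline{#1}}:}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
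\newtheorem*{result*}{Main result}

\begin{document}

\title{A direct contraction argument for KdV waves\\ in nonlocal atomic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herrmann and Mikikits-Leitner that
atomic chains with finite-range interactions carry solitary waves close to the
KdV soliton. It differs from earlier proofs in two respects. First, the
linearization around the soliton is never inverted. Reflecting the residual in
a hyperplane turns the natural iteration into a contraction, so neither compact
embeddings nor Fredholm theory are needed. Second, the singular limit is
handled by one symbol estimate. This estimate gains a derivative, so pointwise
bounds suffice for the nonlinear terms. A variant of the iteration shows in
addition that the waves are unimodal.
\end{abstract}

\noindent
\begin{tabular}{@{}ll}
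Keywords: & \emph{lattice solitary waves}, \emph{KdV limit},
\emph{Petviashvili iteration}\\
MSC (2010): & 37K60, 37K40, 74H10
\end{tabular}

{\scriptsize\tableofcontents}

\section{Introduction}\label{sect:intro}

Long waves of small amplitude in Fermi--Pasta--Ulam chains are described by the
Korteweg--de Vries (KdV) equation \cite{ZK65}. Friesecke and Pego \cite{FP99}
proved that the KdV soliton gives rise to exact lattice waves when only nearest
neighbors interact, and Herrmann and Mikikits-Leitner \cite{HML16} extended
this to any finite interaction range. The argument has since been streamlined
and carried over to infinite range by Ingimarson and Pego \cite{IP24}, who
treat power-law forces with a fractional KdV limit, and by Akpan and Wright
\cite{AW25}, who treat general forces with a KdV limit. A parallel result for
Whitham-type equations is due to Stefanov and Wright \cite{SW20}.

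In this note we prove the theorem from \cite{HML16} under its original
hypotheses. Beyond calculus and basic facts about $\sH^1(\R)$, we use only
Plancherel's theorem, the Weierstrass approximation theorem, and Banach's fixed
point theorem.

\subsection{The lattice and its traveling waves}

The particle positions $u_j$ obey Newton's equations
\begin{align*}
\ddot u_j=\sum_{m=1}^M\Big(\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m})\Big),
\end{align*}
where the forces are as in \cite[Assumption 1]{HML16}.

\begin{assumption}[hypotheses on the forces]\label{Ass}
For $m=1,\dots,M$ we have $\Phi_m'(r)=\alpha_mr+\beta_mr^2+\Psi_m'(r)$ with
$\alpha_m,\beta_m>0$, $\Psi_m'\in\sC^1(\R)$, $\Psi_m'(0)=0$, and
$|\Psi_m''(r)|\le\gamma_mr^2$ for $|r|\le1$.
\end{assumption}

We look for slightly supersonic waves
\begin{align*}
u_j(t)=\eps\,U(\eps j-\eps c_\eps t),\qquad
c_\eps^2:=c_0^2+\eps^2,\qquad c_0^2:=\sum_{m=1}^M\alpha_mm^2,
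\end{align*}
and thus have to solve
\begin{align}\label{eq:TW}
\eps^3c_\eps^2U''(x)=\sum_{m=1}^M\Big(
\Phi_m'\big(\eps U(x+m\eps)-\eps U(x)\big)
-\Phi_m'\big(\eps U(x)-\eps U(x-m\eps)\big)\Big).
\end{align}
We call $W\in\sL^2(\R)$ a \emph{wave profile} if its primitive $U$ satisfies
\eqref{eq:TW} in the sense of distributions.

\subsection{The main result and the idea of the proof}

The formal limit of \eqref{eq:TW} as $\eps\to0$ is the equation for KdV waves,
\begin{align}\label{eq:ODE}
W_0-\kappa W_0''=qW_0^2,\qquad
\kappa:=\frac1{12}\sum_{m=1}^M\alpha_mm^4,\qquad
q:=\sum_{m=1}^Mq_m,\qquad q_m:=\beta_mm^3.
\end{align}
It is solved by
\begin{align}\label{eq:W0}
W_0=\frac{3}{2q}\,S,\qquad S(x):=\sech^2\Big(\frac{x}{2\sqrt\kappa}\Big).
\end{align}
This is the only nontrivial even solution that decays at infinity, because the
first integral $\kappa(W_0')^2=W_0^2-\frac23qW_0^3$ determines $W_0(0)$.

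\begin{result*}
Under Assumption~\ref{Ass} there are constants $\eps_*>0$ and $C$ such that,
for each $0<\eps\le\eps_*$, exactly one even wave profile $W_\eps$ satisfies
$\norm{W_\eps-W_0}_2\le\eps^{1/2}$. This profile is nonnegative and obeys
\begin{align*}
\norm{W_\eps-W_0}_2+\norm{W_\eps-W_0}_\infty+\norm{W_\eps'-W_0'}_2\le C\eps^2.
\end{align*}
It is of class $\sC^{n+1}$ whenever all forces $\Phi_m'$ are of class $\sC^n$.
\end{result*}

This contains the main result of \cite{HML16}, where uniqueness is obtained in
an $\sL^2$-ball of radius $O(\eps^2)$. The last sentence spells out the
smoothness mentioned in \cite[Corollary 14]{HML16}: the profile is always
$\sC^2$, and it is $\sC^\infty$ if the potentials are.

Like the earlier authors, we write \eqref{eq:TW} as a fixed point problem
$W=\cF_\eps[W]$. The map $\cF_\eps$ is not contractive near $W_0$, and the
proofs cited above all respond by inverting a linearized operator. In
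\cite{HML16} this is done uniformly in $\eps$, by a contradiction argument with
cut-offs in space and frequency. In \cite{FP99,SW20,IP24,AW25} one inverts the
limit operator and then perturbs. This requires the compactness of an integral
operator, the Fredholm alternative, and a description of the kernel. We use the
following two observations instead.
\begin{enumerate}
\item
The linearization $\cT$ of the limit map acts triangularly on the powers
$S,S^2,S^3,\dots$, so its eigenvalues on even functions can be read off. They
are $2,\frac35,\frac27,\dots$, and the only expanding direction is $W_0$
itself. If $\cJ$ is the orthogonal reflection that reverses this direction, then
\begin{align*}
W\mapsto W+\cJ\big(\cF_\eps[W]-W\big)
\end{align*}
has the same fixed points as $\cF_\eps$, but the eigenvalue $2$ has become $0$.
This map is a contraction.
\item
The Fourier multipliers in front of the nonlinearity converge in norm as
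operators \emph{from $\sL^2$ to $\sH^1$}. We can therefore work in $\sH^1$ and
yet estimate the nonlinear terms in $\sL^2$ only, where the mean value theorem
suffices. This replaces the compactness lemma in \cite{IP24}, as well as the
bilinear and composition estimates in \cite{AW25}, which assumes
$\Phi_m\in\sC^{3,1}$. The $\sL^\infty$-bound needs no separate argument.
\end{enumerate}

Several ingredients are borrowed. The reformulation in \S\ref{sect:reform} is
that of \cite{HML16}. The use of $\sH^1$ and of uniformly convergent symbols
goes back to \cite{FP99}, and Lemma~\ref{Lem:G} is a weighted variant of the
symbol bounds in \cite{FP99,SW20,AW25}. Neutralizing the single expanding mode
is the idea behind Petviashvili's numerical scheme \cite{Pet76}; see
\cite{PS04} for its convergence near a given solution and \cite{LY07} for
additive variants. The spectrum of $\cT$ is classical, since it belongs to a
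Schr\"odinger equation with $\sech^2$-potential \cite{MF53}. Our contribution
is to combine these ideas into an existence proof, and every step is proved
below. Unlike \cite{IP24,AW25}, we do not consider infinite interaction range.

In \S\ref{sect:prelim} we derive the fixed point problem and the symbol
estimate. The main result is proved in \S\ref{sect:proof}. The supplement in
\S\ref{sect:unimodal} answers a question on unimodality raised in \cite{HML16}.

\section{Preliminaries and convolution operators}\label{sect:prelim}

Let $\sH$ be the Hilbert space of even real functions in $\sH^1(\R)$, with
scalar product
\begin{align}\label{eq:H}
\langle V,Y\rangle:=\int_\R\big(VY+\kappa V'Y'\big)\dd x.
\end{align}
Its elements are continuous, vanish at infinity, and satisfy
$\norm{V}_2+\norm{V}_\infty+\norm{V'}_2\le C\norm{V}_\sH$. Here and below, $C$
stands for constants that depend only on $M$ and on $\alpha_m$, $\beta_m$,
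$\gamma_m$. We set $\rho:=\norm{W_0}_\infty+1$ and always suppose that
$M\rho\,\eps^2\le1$, so in particular $\eps\le1$.

\subsection{Reformulation as a fixed point problem}\label{sect:reform}

For $\eta>0$ we consider the moving average
\begin{align}\label{eq:A}
(\cA_\eta V)(x):=\frac1\eta\int_{x-\eta/2}^{x+\eta/2}V(\xi)\dd\xi,\qquad
(\cA_\eta V)'(x)=\frac{V(x+\eta/2)-V(x-\eta/2)}{\eta}.
\end{align}
It preserves evenness and pointwise bounds, and its Fourier symbol is
$\sinc(\eta k/2)$, where $\sinc z:=\sin z/z$. In particular, it does not
increase the $\sL^2$-norm. The Cauchy--Schwarz inequality and the bound
$|1-\sinc z|\le\min\{|z|,z^2\}$ give
\begin{align}\label{eq:Aest}
\norm{\cA_\eta V}_\infty\le\eta^{-1/2}\norm{V}_2,\qquad
\norm{\cA_\eta V-V}_2\le\eta\norm{V'}_2,\qquad
\norm{\cA_\eta V-V}_2\le\eta^2\norm{V''}_2.
\end{align}
We collect the linear and the nonlinear parts of the forces in
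\begin{align}\label{eq:Bg}
\cB_\eps:=\eps^{-2}\Big(c_\eps^2\,\id-\sum_{m=1}^M\alpha_mm^2\cA_{m\eps}^2\Big),
\qquad
g_{m,\eps}(r):=q_mr^2+m\eps^{-4}\Psi_m'(m\eps^2r).
\end{align}
Assumption~\ref{Ass} yields
\begin{align}\label{eq:gest}
|g_{m,\eps}'(r)-2q_mr|\le C\eps^2r^2,\qquad
|g_{m,\eps}(r)-q_mr^2|\le C\eps^2|r|^3\qquad\text{for }|r|\le\rho.
\end{align}
The symbol of $\cB_\eps$ is $1+\eps^{-2}\omega(\eps k)$, where
\begin{align*}
\omega(z):=\sum_{m=1}^M\alpha_mm^2\big(1-s_m(z)^2\big)\ge0,\qquad
s_m(z):=\sinc(mz/2).
\end{align*}
Hence $\cB_\eps$ is invertible on $\sL^2(\R)$, and we can define
\begin{align}\label{eq:G}
\cG_{m,\eps}:=\cB_\eps^{-1}\cA_{m\eps},\qquad
\cG_0:=(\id-\kappa\partial_x^2)^{-1}.
\end{align}
These operators have real even symbols and therefore preserve evenness.

\begin{lemma}[wave profiles as fixed points]\label{Lem:FP}
A function $W\in\sL^2(\R)$ is a wave profile if and only if
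\begin{align}\label{eq:F}
W=\cF_\eps[W]:=\sum_{m=1}^M\cG_{m,\eps}\,g_{m,\eps}(\cA_{m\eps}W).
\end{align}
\end{lemma}

\begin{proof}
Since $\cA_{m\eps}W\in\sL^2\cap\sL^\infty$, the function
$Z_m:=\Phi_m'(m\eps^2\cA_{m\eps}W)$ lies in $\sL^2(\R)$. By \eqref{eq:A}, the
$m$-th summand in \eqref{eq:TW} equals
$Z_m(x+m\eps/2)-Z_m(x-m\eps/2)=m\eps(\cA_{m\eps}Z_m)'(x)$. The only constant
in $\sL^2(\R)$ is zero, so \eqref{eq:TW} is equivalent to
\begin{align}\label{eq:int}
\eps^2c_\eps^2W=\sum_{m=1}^Mm\,\cA_{m\eps}\Phi_m'(m\eps^2\cA_{m\eps}W).
\end{align}
Dividing by $\eps^4$ and moving the linear terms to the left, we obtain
\begin{align}\label{eq:BW}
\cB_\eps W=\sum_{m=1}^M\cA_{m\eps}\,g_{m,\eps}(\cA_{m\eps}W),
\end{align}
which is equivalent to \eqref{eq:F}.
\end{proof}

\subsection{Asymptotics of the smoothing operators}

\begin{lemma}[convergence with gain of one derivative]\label{Lem:G}
For even $Y\in\sL^2(\R)$ we have
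\begin{align}\label{eq:G1}
\norm{(\cG_{m,\eps}-\cG_0)Y}_\sH\le C\eps\norm{Y}_2,\qquad
\norm{\cG_{m,\eps}Y}_\sH\le C\norm{Y}_2,
\end{align}
and for $Y\in\sH$ we have
\begin{align}\label{eq:G2}
\norm{(\cG_{m,\eps}-\cG_0)Y}_\sH\le C\eps^2\norm{Y}_\sH.
\end{align}
\end{lemma}

\begin{proof}
Write $z=\eps k\ne0$. Since
$|(\eps^2+a)^{-1}-(\eps^2+b)^{-1}|\le|a^{-1}-b^{-1}|$ for $a,b>0$, the symbol
of $\cG_{m,\eps}-\cG_0$ satisfies
\begin{align*}
\bigg|\frac{\eps^2s_m(z)}{\eps^2+\omega(z)}-\frac{\eps^2}{\eps^2+\kappa z^2}\bigg|
\le\eps^2h_m(z),\qquad
h_m(z):=|s_m(z)|\,\bigg|\frac1{\omega(z)}-\frac1{\kappa z^2}\bigg|
+\frac{1-s_m(z)}{\kappa z^2}.
\end{align*}
The function $h_m$ does not depend on $\eps$. It is continuous for $z\ne0$,
because $\omega>0$ there. It is bounded near $z=0$, because
$\omega(z)=\kappa z^2+O(z^4)$ and $s_m(z)=1+O(z^2)$. It is $O(1/|z|)$ at
infinity, because $s_m(z)=O(1/|z|)$ and $\omega(z)\to c_0^2>0$. Thus
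\begin{align*}
\eps^2h_m(\eps k)\le\frac{C\eps^2}{1+\eps|k|}
\le C\min\Big\{\frac{\eps}{1+|k|},\ \eps^2\Big\},
\end{align*}
and Plancherel's theorem gives \eqref{eq:G1}$_1$ and \eqref{eq:G2}. The bound
\eqref{eq:G1}$_2$ follows since $\norm{\cG_0Y}_\sH\le\norm{Y}_2$.
\end{proof}

\section{Proof of the main result}\label{sect:proof}

\subsection{The linearized leading order problem}

Equation \eqref{eq:ODE} reads $W_0=q\,\cG_0(W_0^2)$. On $\sH$ we consider the
linearization of its right hand side and the reflection along $W_0$,
\begin{align}\label{eq:TJ}
\cT V:=2q\,\cG_0(W_0V)=3\,\cG_0(SV),\qquad
\cJ V:=V-2\frac{\langle V,W_0\rangle}{\langle W_0,W_0\rangle}W_0.
\end{align}
The map $\cJ$ is an isometry. The operator $\cT$ is bounded and symmetric,
since integration by parts gives
\begin{align}\label{eq:sym}
\langle\cT Y,V\rangle=3\int_\R SYV\dd x.
\end{align}

\begin{lemma}[the reflection removes the expanding mode]\label{Lem:T}
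We have $\norm{V+\cJ(\cT V-V)}_\sH\le\frac35\norm{V}_\sH$ for all $V\in\sH$.
\end{lemma}

\begin{proof}
\step{Eigenfunctions}
From $\kappa(S')^2=S^2-S^3$ and $\kappa S''=S-\frac32S^2$ we get
\begin{align*}
S^j-\kappa(S^j)''=\tfrac12j(2j+1)\,S^{j+1}-(j^2-1)\,S^j\qquad\text{for }j\ge1.
\end{align*}
Applying $\cG_0$ and setting $\lambda_j:=6/(j(2j+1))$, we find
\begin{align*}
\cT S=\lambda_1S,\qquad
\cT S^j=\lambda_j\Big(S^j+\tfrac13(j^2-1)\,\cT S^{j-1}\Big)
\quad\text{for }j\ge2.
\end{align*}
Let $P_j:=\operatorname{span}\{S,\dots,S^j\}$ and $P_0:=\{0\}$. By induction,
$\cT$ leaves each $P_j$ invariant and $\cT S^j-\lambda_jS^j\in P_{j-1}$. Let
$E_1,E_2,\dots$ be obtained from $S,S^2,\dots$ by Gram--Schmidt
orthonormalization in $\sH$. Then $\cT E_j-\lambda_jE_j$ lies in $P_{j-1}$, and
by the symmetry of $\cT$ it is also orthogonal to $P_{j-1}$. Hence
$\cT E_j=\lambda_jE_j$.

\step{Completeness}
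Let $V\in\sH$ be orthogonal to all $P_j$. Then \eqref{eq:sym} with $Y=S^j$,
$j\ge1$, shows that $\int_\R p(S)S^2V\dd x=0$ for every polynomial $p$. By the
Weierstrass theorem the same holds for every $p\in\sC([0,1])$. Now $V$ is even,
continuous and vanishes at infinity, while $S$ decreases strictly from $1$ to
$0$ on $[0,\infty)$. So $V=p(S)$ for one such $p$, and we get
$\int_\R S^2V^2\dd x=0$, that is $V=0$.

\step{Conclusion}
The $E_j$ thus form an orthonormal basis of $\sH$, with $\cJ E_1=-E_1$ and
$\cJ E_j=E_j$ for $j\ge2$. In this basis $\id+\cJ(\cT-\id)$ is diagonal, with
entries $2-\lambda_1=0$ and $\lambda_j\in(0,\frac35]$ for $j\ge2$.
\end{proof}

\subsection{Estimates for the nonlinear operator}

Let $B_\delta$ be the closed ball in $\sH$ with center $W_0$ and radius
$\delta$. We take $\delta$ so small that $\norm{W}_\infty\le\rho$ for all
$W\in B_\delta$. The constants $C$ remain independent of $\delta$.

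\begin{lemma}[behavior of $\cF_\eps$ near the KdV wave]\label{Lem:F}
If $W\in\sL^2(\R)$ is even and $\norm{\cA_{m\eps}W}_\infty\le\rho$ for all $m$,
then $\cF_\eps[W]\in\sH$ and
\begin{align}\label{eq:F1}
\norm{\cF_\eps[W]-W_0}_\sH\le C\big(\norm{W-W_0}_2+\eps^2\big).
\end{align}
If $W$ and $W+V$ belong to $B_\delta$, then
\begin{align}\label{eq:F2}
\norm{\cF_\eps[W+V]-\cF_\eps[W]-\cT V}_\sH\le C(\delta+\eps)\norm{V}_\sH.
\end{align}
\end{lemma}

\begin{proof}
We have $W_0=\sum_mq_m\cG_0(W_0^2)$ and $\cT V=\sum_m2q_m\cG_0(W_0V)$, so we
can treat each $m$ separately. We abbreviate $\cA=\cA_{m\eps}$,
$\cG=\cG_{m,\eps}$ and $g=g_{m,\eps}$.

\step{First estimate}
The $m$-th contribution to $\cF_\eps[W]-W_0$ is
\begin{align*}
\cG Y+q_m(\cG-\cG_0)(W_0^2),\qquad Y:=g(\cA W)-q_mW_0^2.
\end{align*}
By \eqref{eq:gest} we have $|Y|\le C|\cA W-W_0|+C\eps^2W_0$ pointwise, and
\eqref{eq:Aest}$_3$ gives $\norm{\cA W-W_0}_2\le\norm{W-W_0}_2+C\eps^2$. Since
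$W_0^2\in\sH$, the claim follows from \eqref{eq:G1}$_2$ and \eqref{eq:G2}.

\step{Second estimate}
The $m$-th contribution is now
\begin{align*}
\cG Y+2q_m(\cG-\cG_0)(W_0V),\qquad Y:=g(\cA W+\cA V)-g(\cA W)-2q_mW_0V.
\end{align*}
The mean value theorem gives, at each point $x$,
\begin{align*}
Y=\big(g'(r)-2q_mW_0\big)\,\cA V+2q_mW_0\,(\cA V-V)
\end{align*}
with some $r$ between $(\cA W)(x)$ and $(\cA(W+V))(x)$. Both values lie in
$[-\rho,\rho]$. Both differ from $W_0(x)$ by at most $C(\delta+\eps)$, because
$W_0$ is Lipschitz continuous. So \eqref{eq:gest} yields
$|g'(r)-2q_mW_0(x)|\le C(\delta+\eps)$, and with \eqref{eq:Aest}$_2$ we get
$\norm{Y}_2\le C(\delta+\eps)\norm{V}_\sH$. The claim follows from
\eqref{eq:G1}.
\end{proof}

\subsection{The contraction argument}

\begin{theorem}[existence and uniqueness of the fixed point]\label{Thm:FP}
There is a $\delta>0$ such that, for all sufficiently small $\eps>0$, the map
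$\cF_\eps$ has exactly one fixed point $W_\eps$ in $B_\delta$. It satisfies
$\norm{W_\eps-W_0}_\sH\le C\eps^2$.
\end{theorem}

\begin{proof}
Since $\cJ$ is injective, $\cF_\eps$ has the same fixed points in $B_\delta$ as
\begin{align}\label{eq:N}
\cN_\eps[W]:=W+\cJ\big(\cF_\eps[W]-W\big).
\end{align}
For $W$ and $W+V$ in $B_\delta$ we have
\begin{align*}
\cN_\eps[W+V]-\cN_\eps[W]
=V+\cJ(\cT V-V)+\cJ\big(\cF_\eps[W+V]-\cF_\eps[W]-\cT V\big).
\end{align*}
By Lemma~\ref{Lem:T} and \eqref{eq:F2}, the Lipschitz constant of $\cN_\eps$ on
$B_\delta$ is at most $\frac35+C(\delta+\eps)$. We fix $\delta$ such that this
is at most $\frac45$ for all small $\eps$. Moreover, \eqref{eq:F1} gives
$\norm{\cN_\eps[W_0]-W_0}_\sH=\norm{\cF_\eps[W_0]-W_0}_\sH\le C\eps^2$, so
\begin{align*}
\norm{\cN_\eps[W]-W_0}_\sH\le\tfrac45\norm{W-W_0}_\sH+C\eps^2
\qquad\text{for }W\in B_\delta.
\end{align*}
Hence $\cN_\eps$ maps $B_\delta$ into itself once $5C\eps^2\le\delta$. Banach's
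theorem provides a unique fixed point $W_\eps$, and the last inequality with
$W=W_\eps$ gives $\norm{W_\eps-W_0}_\sH\le5C\eps^2$.
\end{proof}

\begin{corollary}[the main result]\label{Cor:Main}
For all sufficiently small $\eps>0$, the function $W_\eps$ has the properties
stated in \S\ref{sect:intro}.
\end{corollary}

\begin{proof}
\step{Existence and error bounds}
By Lemma~\ref{Lem:FP}, $W_\eps$ is an even wave profile. The estimate in
Theorem~\ref{Thm:FP} controls all three norms in the main result, and it gives
$\norm{W_\eps-W_0}_2\le\eps^{1/2}$ for small $\eps$.

\step{Uniqueness}
Let $W$ be an even wave profile with $\norm{W-W_0}_2\le\eps^{1/2}$. Then
\eqref{eq:Aest}$_1$ gives
$\norm{\cA_{m\eps}W}_\infty\le\norm{W_0}_\infty+1=\rho$. By \eqref{eq:F1}, the
function $W=\cF_\eps[W]$ satisfies $\norm{W-W_0}_\sH\le C\eps^{1/2}\le\delta$,
and so $W=W_\eps$.

\step{Nonnegativity}
For small $\eps$, \eqref{eq:gest} shows that $g_{m,\eps}\ge0$ on
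$[-\rho,\rho]$. Thus $\cB_\eps W_\eps\ge0$ by \eqref{eq:BW}, which gives
\begin{align*}
(c_0^2+\eps^2)\,W_\eps\ge\sum_{m=1}^M\alpha_mm^2\cA_{m\eps}^2W_\eps
\ge c_0^2\inf W_\eps.
\end{align*}
Since $W_\eps$ is bounded, taking the infimum on the left yields
$\eps^2\inf W_\eps\ge0$.

\step{Regularity}
The profile is continuous, and $\cA_{m\eps}$ maps $\sC^j$ into $\sC^{j+1}$. If
the forces are $\sC^n$ and $W_\eps\in\sC^j$ with $j\le n$, then \eqref{eq:int}
gives $W_\eps\in\sC^{j+1}$. By induction, $W_\eps\in\sC^{n+1}$.
\end{proof}

\subsection{Supplement on unimodality}\label{sect:unimodal}

The proof of the main result is complete. For $M=1$, the distance profile is
known to be unimodal \cite{FP99}. For $M>1$, the unimodality of $W_\eps$ is left
open at the end of \cite{HML16}, where it is observed that a convergent variant
of the iteration $W\mapsto\cF_\eps[W]$ would settle the question. A
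multiplicative form of \eqref{eq:N}, closer to Petviashvili's scheme, serves
this purpose. The invariant cone used below is taken from \cite{Her10,HML16}.

\begin{corollary}[unimodality of the profile]
For all sufficiently small $\eps>0$, the profile $W_\eps$ is nonincreasing on
$[0,\infty)$.
\end{corollary}

\begin{proof}
\step{Convergence}
Set $\sigma(W):=2\langle W-\cF_\eps[W],W_0\rangle/\langle W_0,W_0\rangle$, so
that $\cN_\eps[W]=\cF_\eps[W]+\sigma(W)W_0$, and define
\begin{align*}
\cK_\eps[W]:=\big(1+\sigma(W)\big)\cF_\eps[W]
=\cN_\eps[W]+\sigma(W)\big(\cF_\eps[W]-W_0\big).
\end{align*}
Let $D$ be the set of all $W\in\sH$ with
$\norm{W-W_\eps}_\sH\le\norm{W_0-W_\eps}_\sH$. On $D$ we have
$\norm{W-W_0}_\sH\le C\eps^2\le\delta$, and hence
$\norm{\cF_\eps[W]-W_0}_\sH\le C\eps^2$ by \eqref{eq:F1}. From
$\sigma(W_\eps)=0$ and \eqref{eq:F2} we also get
$|\sigma(W)|\le C\norm{W-W_\eps}_\sH<1$. Therefore
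\begin{align*}
\norm{\cK_\eps[W]-W_\eps}_\sH\le\big(\tfrac45+C\eps^2\big)\norm{W-W_\eps}_\sH
\qquad\text{for }W\in D,
\end{align*}
so the iterates of $\cK_\eps$ starting at $W_0$ stay in $D$ and converge to
$W_\eps$.

\step{Invariance}
The even nonnegative functions that are nonincreasing on $(0,\infty)$ form a
closed convex cone $\Gamma\subset\sL^2(\R)$ with $W_0\in\Gamma$. By
\eqref{eq:A}, this cone is invariant under each $\cA_\eta$. It is then also
invariant under the norm-convergent series
\begin{align*}
\cB_\eps^{-1}=\eps^2\sum_{i=0}^\infty c_\eps^{-2i-2}
\Big(\sum_{m=1}^M\alpha_mm^2\cA_{m\eps}^2\Big)^i.
\end{align*}
For small $\eps$, \eqref{eq:gest} shows that $g_{m,\eps}$ is nondecreasing on
$[0,\rho]$ with $g_{m,\eps}(0)=0$. Since $1+\sigma>0$ on $D$, the map
$\cK_\eps$ sends $\Gamma\cap D$ into $\Gamma$. All iterates thus belong to
$\Gamma$, and so does their limit $W_\eps$.
\end{proof}

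\appendix
\section*{List of symbols}
\addcontentsline{toc}{section}{List of symbols}
\begin{tabular}{lll}
$\kappa$, $q$, $q_m$ & coefficients of the limit problem & \eqref{eq:ODE}\\
$W_0$, $S$ & KdV wave and its normalized shape & \eqref{eq:W0}\\
$\sH$ & space of even $\sH^1$-functions & \eqref{eq:H}\\
$\cA_\eta$ & moving average & \eqref{eq:A}\\
$\cB_\eps$, $g_{m,\eps}$ & linear and nonlinear parts of the wave equation
 & \eqref{eq:Bg}\\
$\cG_{m,\eps}$, $\cG_0$ & smoothing operators and their limit & \eqref{eq:G}\\
$\cT$, $\cJ$ & linearized limit map and reflection along $W_0$
 & \eqref{eq:TJ}\\
$\cF_\eps$, $\cN_\eps$ & fixed point map and its contractive modification
 & \eqref{eq:F}, \eqref{eq:N}
\end{tabular}

\end{document}
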